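\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\BKp}{BK^\wedge_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Conventions}

\title{Recognizing nullhomotopic maps into a Kac--Moody classifying space by transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

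\begin{document}
\maketitle

\begin{abstract}
Foley proved that a map from the classifying space of a connected $p$-compact or Kac--Moody group to the $p$-completed classifying space of a Kac--Moody group is nullhomotopic if it is so on the maximal torus, and that the space of such maps is equivalent to the target. We give a proof that makes no induction over $p$-compact groups and uses neither their centers nor their centralizer or subgroup decompositions. The source is tautologically a colimit of classifying spaces of finite $p$-groups, and a transfer shows that the indexing category is mod $p$ acyclic. A short description of the integral maps that vanish on the maximal torus follows.
\end{abstract}

\section{Introduction}

The work of Miller \cite{Mi} and Lannes \cite{La} led to criteria for a map between classifying spaces to be nullhomotopic. Such criteria were found for compact Lie groups in \cite{FM,Za,JMO}, for $p$-compact groups by Dwyer--Wilkerson \cite{DW2} and M{\o}ller \cite{Mo}, and for Kac--Moody groups of rank two by Aguad\'e--Ruiz \cite{AR}. The purpose of this article is to simplify the proof of Foley's theorem, which covers all ranks.

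\begin{introtheorem}[{\cite[Theorem 1]{Fo}}]\label{main}
Let $K$ be a Kac--Moody group. Let $\Gamma$ be a connected $p$-compact group or a Kac--Moody group, with maximal torus $T$. Then the inclusion of constant maps
\[
\BKp\longrightarrow\map(B\Gamma,\BKp)_0
\]
is an equivalence, and a map $B\Gamma\to\BKp$ is nullhomotopic if and only if its restriction to $BT$ is.
\end{introtheorem}

Two routes to this theorem are known to us. Foley applies the inductive principle of \cite[9.2]{DW2} twice. That principle rests on the theory of centers of $p$-compact groups, and its main step is checked with the centralizer decomposition. The other route, suggested by Castellana \cite[Remark 2.9]{Fo}, follows Notbohm \cite{No} and Dwyer \cite{Dw}, whose results were extended to $p$-local compact groups in \cite{CF} and \cite[\S2.3]{CFG}. It needs the linking system of a $p$-compact group, the subgroup decomposition, and the acyclicity of the orbit category \cite{BLO}.

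Both routes choose a diagram and then prove two things: that its colimit recovers the source, and that its indexing category is acyclic. We take the diagram of \emph{all} maps $BP\to B$ from finite $p$-groups, for which the first point is a tautology. Write $\Pi(B)$ for the classifying space of its indexing category. The second point is the following.

\begin{introtheorem}\label{acyclic}
For every $p$-compact group $BG$, the space $\Pi(BG)$ is $\Fp$-acyclic.
\end{introtheorem}

The corresponding statement is nearly obvious for the $p$-normalizer $BN$ of the maximal torus, and we show that $H^*\Pi(BG)$ is a retract of $H^*\Pi(BN)$. The model is Oliver's transfer for orbit spaces of compact Lie groups \cite{Ol,LMM}. A $p$-compact group has no compact manifold $G/N$ from which to build it. However, Smith theory shows that the chains on $G/N$ are dualizable over each finite $p$-group, and dualizability can be checked locally. This construction is what we believe to be new. Apart from the theorems of Miller and Lannes and the presentation (\ref{decomp}) of $BK$, its application uses only foundational facts from \cite{DW1} and standard category theory.

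Several ideas are borrowed. The orbit space $\Pi$ and the way it is related to equivariant spaces come from global homotopy theory \cite{GH,Re}. The formula for the transfer is that of Dold--Puppe \cite{DP}. A finiteness statement like Lemma \ref{small} appears in work announced by Grodal and Smith on homotopy actions on spheres (see \cite{HPY} for related algebra), and our proof of it uses an argument of Serre \cite{Se} in the manner of Chouinard \cite{Ch}. Lemmas \ref{glue} and \ref{finite} and Proposition \ref{target} are known; we include their short proofs.

Theorem \ref{main} also gives Foley's integral results \cite[Theorems 2 and 4.3]{Fo} quickly.

\begin{introtheorem}\label{integral}
Let $K$ be a Kac--Moody group and $\Gamma$ a connected compact Lie or Kac--Moody group with maximal torus $T$. Put $V_n=\pi_n(K)\otimes\widehat\ZZ/\ZZ$. The homotopy classes of maps $B\Gamma\to BK$ that are null on $BT$ correspond bijectively to the elements of
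\[
\prod_{n\ge1}\ker\bigl(H^n(B\Gamma;V_n)\to H^n(BT;V_n)\bigr).
\]
If $\Gamma$ is compact, every such map is nullhomotopic.
\end{introtheorem}

\noindent We do not reprove \cite[Theorem 3]{Fo}, on $2$-spherical groups, because Example \ref{counter} contradicts it as stated in the version cited.

\begin{nota}
We work in the $\infty$-category of spaces, so limits, colimits and fibers are homotopy invariant. Cohomology has coefficients in $\Fp$ unless others are shown. A space or pair is $\Fp$-finite if its total cohomology is finite dimensional. We use the following notation.

\smallskip
$K=$ the unitary form of a Kac--Moody group, as in \cite{Ki};

$BG=$ a $p$-compact group, called connected if $G=\Omega BG$ is connected;

$P,Q=$ finite $p$-groups, possibly trivial;

$\map(-,-)_0=$ the component of the constant maps in the unpointed mapping space;

$(-)^\wedge_p=$ Bousfield--Kan completion \cite{BK};

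$|\mathcal I|=$ the classifying space of an $\infty$-category $\mathcal I$.
\smallskip

Sections \ref{sec:glue} and \ref{sec:KM} deduce Theorem \ref{main} from Theorem \ref{acyclic}, which is proved in Sections \ref{sec:transfer} and \ref{sec:smith}. Section \ref{sec:integral} is an application and is not used in the proof of Theorem \ref{main}.
\end{nota}

\section{Structure results by gluing}\label{sec:glue}

In this section $X$ is a connected $\Fp$-local space such that
\begin{equation}\label{N}
X\longrightarrow\map(B\ZZ/p,X)_0\quad\text{is an equivalence.}
\end{equation}
Call a map $f\colon B\to X$ \emph{cyclically null} if its composite with every map $B\ZZ/p^n\to B$ is null. These maps form a union of components $\map(B,X)_{\rm cyc}$.

We will use the following form of Zabrodsky's lemma (cf.\ \cite{Dw}) three times.

\begin{lem}\label{glue}
Let $E=\colim_{i\in\mathcal I}E_i$, and suppose that each $X\to\map(E_i,X)_0$ is an equivalence. Then the projection $E\to|\mathcal I|$ identifies $\map(|\mathcal I|,X)$ with the union of the components of $\map(E,X)$ whose maps are null on every $E_i$.
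\end{lem}

\begin{proof}
We have $\map(E,X)=\lim\map(E_i,X)$. The null components form a subdiagram whose limit is the stated union. This subdiagram is equivalent to the constant diagram $X$.
\end{proof}

\begin{lem}[cf.\ \cite{No,Mo}]\label{finite}
For every finite $p$-group $P$, the map $X\to\map(BP,X)_{\rm cyc}$ is an equivalence.
\end{lem}

\begin{proof}
Use induction on $|P|$. If $P\ne1$, choose a central subgroup $Z$ of order $p$. The space $BP$ is the colimit, over $B(P/Z)$, of the fibers $BZ$ of the quotient map. By (\ref{N}) and Lemma \ref{glue}, $\map(B(P/Z),X)$ is identified with the space of maps $BP\to X$ that are null on $BZ$. In particular, a map on $B(P/Z)$ is null if its pullback to $BP$ is.

A cyclically null map $f$ on $BP$ therefore descends to a map $\bar f$ on $B(P/Z)$. Each cyclic subgroup $\bar D\le P/Z$ is the image of a cyclic subgroup $D\le P$, and $D\to\bar D$ has kernel $1$ or $Z$. The previous paragraph, applied to $D$, shows that $\bar f$ is null on $B\bar D$. Thus $\bar f$ is cyclically null. Conversely, pullbacks of cyclically null maps are cyclically null. Hence $\map(B(P/Z),X)_{\rm cyc}\simeq\map(BP,X)_{\rm cyc}$.
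\end{proof}

Let $\cP$ be the full subcategory of spaces on the objects $BP$. For a space $B$, let $\cP_{/B}$ be the $\infty$-category of all maps $BP\to B$, and put
\begin{equation}\label{Pi}
\Pi(B)=|\cP_{/B}|\simeq\colim_{BP\in\cP^{\rm op}}\map(BP,B).
\end{equation}
The presheaf $\map(-,B)$ on $\cP$ is the colimit of representable presheaves indexed by $\cP_{/B}$. Evaluating at the point, which belongs to $\cP$, gives
\begin{equation}\label{taut}
B\simeq\colim_{(BP\to B)\in\cP_{/B}}BP.
\end{equation}

\begin{thm}\label{structure}
For every $p$-compact group $BG$, the map $X\to\map(BG,X)_{\rm cyc}$ is an equivalence. In particular, $\map(BG,X)_{\rm cyc}=\map(BG,X)_0$.
\end{thm}

\begin{proof}
By Lemma \ref{finite}, the cyclically null maps on $BG$ are those that are null on every term of (\ref{taut}), and Lemma \ref{glue} applies to this colimit. So $\map(BG,X)_{\rm cyc}\simeq\map(\Pi(BG),X)$. As $X$ is $\Fp$-local, Theorem \ref{acyclic} identifies the latter with $X$.
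\end{proof}

\section{Null maps into a Kac--Moody classifying space}\label{sec:KM}

By a theorem of Kitchloo (see \cite{BrK,Ki}), a Kac--Moody group has a presentation
\begin{equation}\label{decomp}
BK\simeq\colim_{I\in\mathbf S}BK_I.
\end{equation}
Here $\mathbf S$ is the finite poset of spherical subsets, which has least element $\emptyset$. The $K_I$ are compact connected Lie subgroups with common maximal torus $K_\emptyset$, and the maps are induced by inclusions.

Put $V=\ZZ/p$. We recall three properties of Lannes's functor $T_V$.
\begin{enumerate}
\item[(T1)] It is exact and commutes with suspension \cite{La}.
\item[(T2)] For a compact Lie group $H$, let $L(H)=\Hom(V,H)_{hH}$ be the Borel construction for the conjugation action. The natural evaluation $BV\times L(H)\to BH$ induces an isomorphism $T_VH^*BH\cong H^*L(H)$ (Lannes; see \cite{He}).
\item[(T3)] If $Y$ and $Z$ have cohomology of finite type and a map $BV\times Z\to Y$ induces an isomorphism $T_VH^*Y\cong H^*Z$, then it induces an equivalence $Z^\wedge_p\simeq\map(BV,Y^\wedge_p)$ \cite[3.3.2]{La}.
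\end{enumerate}

\begin{prop}[cf.\ \cite{BrK}]\label{target}
The space $X=\BKp$ satisfies {\rm(\ref{N})}.
\end{prop}

\begin{proof}
Put $Z=\colim_{I\in\mathbf S}L(K_I)$. This colimit and (\ref{decomp}) are built by the same finite sequence of pushouts. Hence (T1), (T2) and the Mayer--Vietoris sequence give $T_VH^*BK\cong H^*Z$, and (T3) gives $Z^\wedge_p\simeq\map(BV,X)$. The inclusions $K_I\le K_J$ take nontrivial homomorphisms to nontrivial ones. So the trivial homomorphisms form a component of $Z$. This component is $\colim BK_I\simeq BK$, and it corresponds to the constant maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X=\BKp$ is connected and $\Fp$-local, so Theorem \ref{structure} applies to it.

Suppose first that $\Gamma$ is a connected $p$-compact group. Every map $B\ZZ/p^n\to B\Gamma$ factors up to homotopy through $BT$ \cite[5.6, 8.11]{DW1}. A map that is null on $BT$ is therefore cyclically null, and Theorem \ref{structure} gives both assertions. They also hold for compact connected Lie groups, since completing the source does not change the space of maps into $X$.

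Now let $\Gamma$ be a Kac--Moody group, and write $B\Gamma\simeq\colim_{I\in\mathbf S}B\Gamma_I$ as in (\ref{decomp}). By the case just treated, Lemma \ref{glue} applies to this colimit, and a map is null on $BT$ exactly when it is null on every $B\Gamma_I$. So the space of maps that are null on $BT$ is $\map(|\mathbf S|,X)\simeq X$. Being connected, it is the null component.
\end{proof}

\section{A transfer and the proof of Theorem \ref{acyclic}}\label{sec:transfer}

Write $C(Y)$ for the normalized $\Fp$-chains of a simplicial set $Y$.

\begin{defn}
A complex of $\Fp[P]$-modules is \emph{small} if it is $P$-equivariantly chain homotopy equivalent to a bounded complex of finite dimensional modules. A $P$-simplicial set $Y$ is \emph{tame} if it is $\Fp$-finite and, for every $Q\le P$, the space $Y^Q$ is $p$-complete and $Y^Q\to Y^{hQ}$ is an equivalence.
\end{defn}

The next lemma is proved in Section \ref{sec:smith}.

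\begin{lem}\label{small}
If $Y$ is tame, then $C(Y)$ is small.
\end{lem}

\begin{prop}\label{transfer}
Let $A\to B$ be a map to a connected space whose fiber $F$ is $\Fp$-finite, with $\chi(F)$ prime to $p$. Suppose that the space of lifts $\map_B(BQ,A)$ is $p$-complete for every map $BQ\to B$. Then $H^n\Pi(B)$ is a retract of $H^n\Pi(A)$ for every $n$.
\end{prop}

\begin{proof}
Put $\cC=\cP_{/B}$. Define a presheaf $Y$ on $\cC$ by $Y(BQ\to B)=\map_B(BQ,A)$. Its category of elements is $\cP_{/A}$, so
\[
\colim Y\simeq\Pi(A)\qquad\text{and}\qquad\colim{*}\simeq\Pi(B).
\]
The fiber $F$ is $\Fp$-finite and $p$-complete (take $Q=1$), so $F\to\map(B\ZZ/p,F)$ is an equivalence by Miller's theorem \cite{Mi,La}. It follows that $Y$ inverts every map $BQ\to BQ'$ in $\cC$ with fiber $B\ZZ/p$. By composition, $Y$ inverts every map that is surjective on fundamental groups.

\smallskip\noindent\emph{Step 1: $Y$ as a compatible family of $P$-spaces.}
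Let $\cE(P)$ be the $\infty$-category obtained from $P$-simplicial sets by inverting the maps that are weak equivalences on all fixed sets. By Elmendorf's theorem \cite{El}, it is the $\infty$-category of presheaves on the orbit category of $P$. The orbit category is the full subcategory of $\cP_{/BP}$ on the injective homomorphisms, and passage to the image is left adjoint to its inclusion. Therefore
\[
\cE(P)\longrightarrow\PSh(\cP_{/BP}),\qquad Z\longmapsto\bigl((\phi\colon Q\to P)\mapsto Z^{\phi(Q)}\bigr),
\]
is fully faithful. Its image consists of the presheaves that invert each $BQ\to B\phi(Q)$.

Viewing $BP$ as a groupoid and $P$-objects as functors on it makes this embedding natural in $BP\in\cP$. We take its limit over all $(BP\to B)\in\cC^{\rm op}$. Since $\PSh(\cC)\simeq\lim\PSh(\cP_{/BP})$ by descent \cite[6.1.3.9]{HTT}, we obtain a full subcategory
\[
\cE=\lim\cE(P)\subset\PSh(\cC).
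\]
It contains $Y$ and all constant presheaves. The component of $Y$ in $\cE(P)$ has underlying space $F$, and both its $Q$-fixed points and its $Q$-homotopy fixed points are $\map_B(BQ,A)$. So every component of $Y$ is tame.

\smallskip\noindent\emph{Step 2: chains.}
Let $\cK(P)$ be the $\infty$-category obtained from complexes of $\Fp[P]$-modules by inverting equivariant \emph{chain homotopy} equivalences. It is symmetric monoidal under $\otimes_{\Fp}$, naturally in $BP$ \cite[1.3.4.5, 4.1.7.4]{HA}. Put $\cK=\lim\cK(P)$, again over $\cC^{\rm op}$. By the equivariant Whitehead theorem, chains define functors $\cE(P)\to\cK(P)$. They are natural in $BP$ and so give $C\colon\cE\to\cK$, with $C(*)$ the unit $\one$.

Let $K_n=K(\Fp,n)$, with trivial action. Its fundamental cocycle gives a natural map
\[
\map_{\cE(P)}(Z,K_n)\longrightarrow\map_{\cK(P)}(C(Z),\Fp[n]).
\]
This is an equivalence, as both sides are the space of $n$-cocycles on the strict quotient $Z/P$. In the limit, the left side becomes the space of maps from a presheaf to the constant presheaf $K_n$. Hence
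\begin{equation}\label{hom}
\pi_0\map_{\cK}(C(Z),\one[n])\cong H^n(\colim Z)\qquad\text{for }Z\in\cE.
\end{equation}

\smallskip\noindent\emph{Step 3: the transfer.}
Put $M=C(Y)$. Each component of $M$ is small by Lemma \ref{small}, and hence dualizable. An object of a limit of monoidal $\infty$-categories is dualizable if its components are \cite[4.6.1.11]{HA}, so $M$ has a dual $M^\vee$. The augmentation and the Alexander--Whitney diagonal are strictly natural. They give maps $\epsilon\colon M\to\one$ and $\Delta\colon M\to M\otimes M$ with $(\epsilon\otimes1)\Delta\simeq1$. Define
\[
t\colon\ \one\xrightarrow{\ \rm coev\ }M\otimes M^\vee\xrightarrow{\ \Delta\otimes1\ }M\otimes M\otimes M^\vee\xrightarrow{\ 1\otimes{\rm ev}\ }M.
\]
Then $\epsilon t\simeq{\rm ev}\circ{\rm coev}$ is the trace of the identity of $M$. In each $\cK(P)$ this is multiplication by $\chi(F)$, so $\epsilon t$ is an equivalence. Thus $\one$ is a retract of $M$, and (\ref{hom}) finishes the proof.
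\end{proof}

To apply this we recall three facts about a $p$-compact group $BG$.
\begin{enumerate}
\item[(G1)] Every component of $\map(BQ,BG)$ is a $p$-compact group \cite[5.1]{DW1}.
\item[(G2)] There is a map $BN\to BG$ from a $p$-compact toral group, the $p$-normalizer of the maximal torus, whose fiber is $\Fp$-finite with Euler characteristic prime to $p$ \cite[\S9]{DW1}.
\item[(G3)] There is a map $B\check N\to BN$ with fiber $K(\QQ_p^r,1)$, where the discrete approximation $\check N$ is the union of an increasing sequence of finite $p$-groups $N_k$ \cite[\S6]{DW1}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{acyclic}]
The fiber of a map between $p$-compact groups is $p$-complete. This follows from the fiber lemma \cite[II.5.1]{BK}, since both spaces are $p$-complete and their fundamental groups are finite $p$-groups. By (G1), the fibers of $\map(BQ,BN)\to\map(BQ,BG)$ are disjoint unions of such spaces. So Proposition \ref{transfer} applies to the map in (G2), and it suffices to show that $\Pi(BN)$ is $\Fp$-acyclic.

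Each $\Pi(BN_k)$ is contractible because $\cP_{/BN_k}$ has a terminal object. Since $\map(BP,B\check N)=\colim_k\map(BP,BN_k)$, formula (\ref{Pi}) shows that $\Pi(B\check N)$ is contractible. A fiber of $\map(BP,B\check N)\to\map(BP,BN)$ is the space of splittings of an extension of $P$ by $U=\QQ_p^r$. As $H^1(P;U)=H^2(P;U)=0$, this space is $K(U^P,1)$, which is $\Fp$-acyclic. By (\ref{Pi}) again, $\Pi(B\check N)\to\Pi(BN)$ is an $\Fp$-equivalence.
\end{proof}

\section{Smith theory and the proof of Lemma \ref{small}}\label{sec:smith}

We use the basic theorem of homotopy Smith theory, which concerns only groups of order $p$ (\cite[\S4]{DW1}, following \cite{La,DW0}).
\begin{enumerate}
\item[(S)] Let a group $V$ of order $p$ act on an $\Fp$-finite space $Y$, and suppose that $Y$ and $Y^{hV}$ are $p$-complete. Then $Y^{hV}$ and the pair $(Y_{hV},BV\times Y^{hV})$ are $\Fp$-finite.
\end{enumerate}
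Let $Y$ be a tame $P$-simplicial set. Then $Y$ is tame over every subgroup. Applying (S) along a subnormal series of $Q\le P$ shows that $Y^Q$ is $\Fp$-finite. So $Y^Q$ is tame over $N_P(Q)/Q$.

\begin{proof}[Proof of Lemma \ref{small}]
Put $Y^s=\bigcup_{Q\ne1}Y^Q$ and $D(Y)=C(Y)/C(Y^s)$. We show by induction on $|P|$ that both $C(Y)$ and $D(Y)$ are small. The case $P=1$ is clear. We will use that if two terms of a degreewise split short exact sequence of complexes are small, then so is the third.

A simplex of $Y^Q$ has stabilizer exactly $Q$ if and only if its stabilizer in $N_P(Q)/Q$ is trivial, because normalizers grow in $p$-groups. Filtering $C(Y^s)$ by orbit type thus gives a finite, degreewise split filtration with quotients
\[
\operatorname{Ind}_{N_P(Q)}^P D(Y^Q),\qquad Q\ne1.
\]
These are small by induction, so $C(Y^s)$ is small. It remains to treat $D=D(Y)$.

The complex $D$ is nonnegatively graded, is free over the local ring $\Fp[P]$, and has finite dimensional homology. It is therefore chain homotopy equivalent to a minimal free complex of finite type. The rank of this complex in degree $n$ is $\dim M^n$, where
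\[
M=H^*\Hom_P(D,\Fp)=H^*(Y_{hP},Y^s_{hP}).
\]
We must show that $M$ vanishes in high degrees. For $|P|=p$ this is (S), so assume $|P|>p$.

Let $\phi\colon P\to\ZZ/p$ be a surjection with kernel $Q$. Both $C(Y)$ and $C(Y^s)$ are small over $Q$, the former by induction. Hence so is $D$, and the pair $(Y_{hQ},Y^s_{hQ})$ is $\Fp$-finite. Let $P$ rotate the circle through $\phi$. The circle then has two equivariant cells, both of type $P/Q$, so $(Y\times S^1,Y^s\times S^1)_{hP}$ is $\Fp$-finite. The Gysin sequence now shows that
\begin{equation}\label{periodic}
\text{the Bockstein $\beta\phi\in H^2(BP)$ acts bijectively on $M$ in high degrees.}
\end{equation}
If $P$ is cyclic, then $\beta\phi=0$ and we are done.

Otherwise choose a surjection $(\phi_1,\phi_2)\colon P\to(\ZZ/p)^2$, and let $R=\Fp[y_1,y_2]$ act on $M$ by $y_i\mapsto\beta\phi_i$. By (\ref{periodic}), $M$ is finitely generated over $\Fp[y_1]$. Its annihilator $J\subset R$ therefore contains a nonzero homogeneous polynomial $g$. By the Cartan formula, $J$ also contains every Steenrod power $\mathrm P^kg$ (read $Sq^{2k}$ if $p=2$).

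Let $v=(v_1,v_2)\in\overline{\mathbb F}_p^{\,2}$ be a zero of $J$, and put $v'=(v_1^p,v_2^p)$. For every $s\in\overline{\mathbb F}_p$,
\[
g(v+sv')=\sum_k s^k(\mathrm P^kg)(v)=0.
\]
Since $g$ vanishes on only finitely many lines through the origin, $v$ and $v'$ are linearly dependent. So $v$ is a zero of
\[
\delta=y_1y_2^p-y_1^py_2=y_1\prod_{a\in\Fp}(y_2-ay_1).
\]
By the Nullstellensatz, a power of $\delta$ annihilates $M$. But each linear factor of $\delta$ acts bijectively in high degrees, by (\ref{periodic}). Hence $M$ vanishes in high degrees.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{acyclic}.

\section{Applying the fiber of completion}\label{sec:integral}

\begin{proof}[Proof of Theorem \ref{integral}]
By (\ref{decomp}), $BK$ is simply connected and of finite type. Let $F$ be the fiber of $BK\to\widehat X=\prod_p\BKp$. It is a connected nilpotent space whose homotopy groups are the rational vector spaces $V_n$, and $\Omega\widehat X\to F$ is surjective on homotopy groups. This map factors through the rationalization of $\Omega\widehat X$, which is a product of Eilenberg--MacLane spaces. Restricting to a suitable factor gives $F\simeq\prod_nK(V_n,n)$ (cf.\ \cite{RT}).

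For $B=B\Gamma$ or $BT$, Theorem \ref{main} says that the null component of the pointed mapping space $\map_*(B,\widehat X)$ is contractible. Hence $[B,F]_*=\prod_nH^n(B;V_n)$ maps bijectively onto the set of classes in $[B,BK]$ whose completions are all null. By Theorem \ref{main} again, every map $B\Gamma\to BK$ that is null on $BT$ has null completions. Naturality in $B$ gives the first assertion. The second follows because $H_*(BT;\QQ)\to H_*(B\Gamma;\QQ)$ is surjective for compact connected $\Gamma$.
\end{proof}

\begin{exmp}\label{counter}
Let $K$ belong to the $6\times6$ generalized Cartan matrix whose off-diagonal entries are all $-1$. This matrix is nonsingular, indecomposable and indefinite, and its spherical subsets are those with at most two elements. We show that some essential map $BK\to BK$ is null on $BT$, contrary to \cite[Theorem 3]{Fo}.

The rational cohomology spectral sequence of (\ref{decomp}) has three columns and only even rows, so it collapses. Thus $E_2^{2,2k}$ embeds in the kernel of $H^{2k+2}(BK;\QQ)\to H^{2k+2}(BT;\QQ)$. Let $a_k,b_k,c_k$ be the dimensions of $H^{2k}(BK_I;\QQ)$ for $|I|=0,1,2$. The corresponding Weyl groups have orders $1,2,6$, so $b_k\sim a_k/2$ and $c_k\sim a_k/6$. Counting chains in $\mathbf S$ shows that row $2k$ has Euler characteristic $10a_k-24b_k+15c_k$. Since $\dim E_2^{0,2k}\le c_k$,
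\[
\dim E_2^{2,2k}\ge10a_k-24b_k+14c_k\sim a_k/3.
\]
So the kernel is nonzero in all large even degrees.

By Theorem \ref{integral}, it remains to see that $\pi_n(K)\otimes\QQ\ne0$ for infinitely many even $n$. The free algebra $H^*(K;\QQ)$ has only finitely many odd generators \cite[\S2]{Ki}. If it also had only finitely many even ones, the Betti numbers of $K$, and hence of $K/T$, would grow polynomially. But the $2\ell$-th Betti number of $K/T$ counts the elements of length $\ell$ in the Weyl group. There are at least $4^\ell$ of these, since words in which any three consecutive letters are distinct admit no braid move or cancellation, and so are reduced and represent distinct elements.
\end{exmp}

\end{document}
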